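\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\Ascr{{\mathcal A}}
\def\Cscr{{\mathcal C}}
\def\Fscr{{\mathcal F}}
\def\Gscr{{\mathcal G}}
\def\Lscr{{\mathcal L}}
\def\Mscr{{\mathcal M}}
\def\Nscr{{\mathcal N}}
\def\Oscr{{\mathcal O}}
\def\Pscr{{\mathcal P}}
\def\Uscr{{\mathcal U}}
\def\Vscr{{\mathcal V}}
\def\Zscr{{\mathcal Z}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\fks{{\mathbf X}}
\def\quot{/\!\!/}
\def\ZH{Z^{\langle H\rangle}}
\def\Lotimes{\overset{L}{\otimes}}
\def\uHom{\operatorname{\mathcal{H}\mathit{om}}}
\def\uEnd{\operatorname{\mathcal{E}\mathit{nd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\codim}{codim}
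\DeclareMathOperator{\pd}{pd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Kirwan and noncommutative resolutions]{A short proof of the comparison between the Kirwan and noncommutative resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of \v{S}penko and Van den Bergh, a noncommutative crepant resolution of $X\quot G$ which comes from an equivariant vector bundle is the first term of a semi-orthogonal decomposition of the stacky Kirwan resolution. The remaining terms are given by Azumaya algebras on smooth Deligne-Mumford stacks. We give a short proof, under the same hypotheses, based on two observations. A Reichstein transform is built locally from smooth base changes and one quotient by a cyclic group, so it inherits all hypotheses at once. And the homological computations may be done at a general point of the center, where they concern a graded algebra which is semisimple in degree zero. The argument also fills a gap in the original proof of generation.
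\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Preliminaries}
We work over an algebraically closed field $k$ of characteristic zero. Let $X$ be a smooth variety with an action of a reductive group $G$ and a good quotient $\pi:X\to Y=X\quot G$. A nonzero $G$-equivariant vector bundle $\Uscr$ on $X$ determines a sheaf of algebras
\[
\Lambda=(\pi_*\uEnd_X(\Uscr))^G
\]
on $Y$. The noncommutative crepant resolutions (NCCRs, see \cite{VdB04}) of quotient singularities found in \cite{SVdB17} have this form. A commutative resolution of $Y$, by a smooth Deligne-Mumford stack $\fks/G$, is provided by Kirwan's construction \cite{Kirwan}. Motivated by a minimality conjecture of Kuznetsov \cite{Kuz}, \v{S}penko and Van den Bergh compared the two in \cite{SVdB}. Their main results are Proposition \ref{prop:main} and Theorems \ref{thm:main} and \ref{thm:geom} below. In this paper we give a simpler proof of all three, which uses no result from \cite{SVdB}.

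\subsection{Assumptions}
Call a point of $X$ \emph{stable} if its orbit is closed and its stabilizer is finite. Let $X^s$ be the set of stable points and put $X^{ns}=X-X^s$. The standing assumption is
\begin{equation}\tag{H2}\label{H2}
\codim(X^{ns},X)\ge 2.
\end{equation}
The semi-orthogonal decomposition requires two further conditions.
\begin{itemize}
\item[($\alpha$)] $\Lambda$ is \emph{homologically homogeneous}: over each connected affine open subset of $Y$ it is a prime ring whose simple modules all have the same finite projective dimension.
\item[($\beta$)] $\Uscr$ is a \emph{generator in codimension one}: an equivariant quasi-coherent sheaf $\Fscr$ with $(\pi_*\uHom_X(\Uscr,\Fscr))^G=0$ vanishes at all points of codimension $\le 1$.
\end{itemize}
All three conditions hold if $\Lambda$ is an NCCR and the stable points with trivial stabilizer have a complement of codimension $\ge 2$. Indeed, ($\alpha$) is \cite[Lemma 4.2]{VdB04}, and ($\beta$) holds because $X/G\to Y$ is an isomorphism on that locus.

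\subsection{The Reichstein transform and the embedding}\label{sec:introR}
Suppose that some stabilizer is infinite, and let $Z\subset X$ be the locus where the stabilizer has maximal dimension. The \emph{Reichstein transform} $\xi:X^R\to X$ is obtained by blowing up $Z$ and deleting the strict transform of $\pi^{-1}\pi(Z)$ \cite{Reichstein,ER}. Put $X_0=X$ and $X_{j+1}=X_j^R$. After finitely many steps one reaches a variety $\fks=X_r$ on which all stabilizers are finite. The stack $\fks/G$ is the \emph{Kirwan resolution}, and we write $\Xi:\fks/G\to X/G$ for the natural map.

\begin{proposition}\label{prop:main}
Assume \eqref{H2} and assume that $\Lambda$ is Cohen-Macaulay over $Y$. Then the functor $L\Xi^*(-\Lotimes_\Lambda\Uscr):D(\Lambda)\to D(\fks/G)$ is fully faithful.
\end{proposition}

\subsection{Semi-orthogonal decomposition of $D(\fks/G)$}
Let $\Oscr(1)$ be the ideal sheaf of the exceptional divisor $E\subset X^R$. Choose any $N>0$ such that $\Oscr(N)$ descends to a line bundle on $X^R\quot G$, and put
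\[
\Uscr^R=\bigoplus_{l=0}^{N-1}(\xi^*\Uscr)(l).
\]
Starting from $\Uscr_0=\Uscr$ this gives bundles $\Uscr_{j+1}=\Uscr_j^R$ on $X_{j+1}$. For $0\le j<r$, choose one component $Z_{ji}$ ($1\le i\le t_j$) in each $G$-orbit of connected components of the center blown up in $X_j$. Let $G_{ji}\subset G$ be the subgroup preserving $Z_{ji}$, let $c_{ji}=\codim(Z_{ji},X_j)$, and let $\Lambda_{Z_{ji}}$ be the sheaf on $Z_{ji}\quot G_{ji}$ of equivariant endomorphisms of $\Uscr_j|_{Z_{ji}}$.

\begin{theorem}\label{thm:main}
Assume \eqref{H2}, $(\alpha)$ and $(\beta)$. Then there is a semi-orthogonal decomposition
\[
D(\fks/G)=\bigl\langle D(\Lambda),\ D(\Lambda_{Z_{ji}})_{0\le j<r,\ 1\le i\le t_j,\ 0\le m\le c_{ji}-2}\bigr\rangle,
\]
ordered lexicographically by $(j,i,m)$. The first term is embedded as in Proposition \ref{prop:main}. Terms with the same $j$ and different $i$ are mutually orthogonal.
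\end{theorem}

\subsection{Geometric description of the components}
Fix $(j,i)$ and write $Z=Z_{ji}$. Let $H$ be the stabilizer of a general point of $Z$, and let $N(H)$ be its normalizer in $G_{ji}$. Denote by $\ZH$ the union of those connected components of $Z^H$ in which some point has stabilizer equal to $H$.

Let $V$ be an irreducible $H$-representation occurring in $\Uscr_j|_{\ZH}$, and let $N_V(H)\subset N(H)$ be the stabilizer of its isomorphism class. The $H$-linear endomorphisms of the $V$-isotypic part of $\Uscr_j|_{\ZH}$ form a sheaf of algebras $\Ascr_V$ on the stack $\Zscr_V=\ZH/(N_V(H)/H)$.

\begin{theorem}\label{thm:geom}
Under the hypotheses of Theorem \ref{thm:main}, $\Zscr_V$ is a smooth Deligne-Mumford stack, $\Ascr_V$ is an Azumaya algebra on it (possibly zero on some components), and
\[
\Qch(\Lambda_{Z_{ji}})\cong\bigoplus_V\Qch(\Ascr_V),\qquad D(\Lambda_{Z_{ji}})\cong\bigoplus_V D(\Ascr_V).
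\]
Here $V$ runs through the finitely many representations that occur, taken up to the action of $N(H)$. If $G$ is abelian then $D(\Ascr_V)\cong D(Z_{ji}/(G_{ji}/H))$ for each $V$.
\end{theorem}

\subsection{The method and earlier work}
We keep the inductive plan of \cite{SVdB}. The bundles $\Uscr^R$, the use of a degree bound on local cohomology, the semi-orthogonality computation modelled on \cite{Orlov92}, the evaluation map argument in Lemma \ref{lem:max}, and the statements of Corollary \ref{cor:max}(2),(3) and Lemma \ref{lem:structure} all come from there. The simplification lies in three places. (References to \cite{SVdB} are to the arXiv version.)

\begin{enumerate}
\item In \cite{SVdB} there are four separate arguments showing that \eqref{H2}, the Cohen-Macaulay property, ($\alpha$) and ($\beta$) survive a Reichstein transform. We obtain all of this from one chart (Proposition \ref{prop:inherit}).
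\item By moving to a general point of the center we remove the directions along the center (Lemma \ref{lem:general}). After that, graded local duality over a field is enough. We need neither the noncommutative local duality of \cite[Appendix A]{SVdB}, nor Grothendieck duality for stacks, nor the comparison of modules of covariants in \cite[Lemma 7.8]{SVdB}.
\item One application of Frobenius reciprocity (Lemma \ref{lem:morita}) both ends the induction and replaces the Morita theory in \cite[\S9]{SVdB}.
\end{enumerate}

The formula for the canonical module behind Lemma \ref{lem:dual} is due to Knop \cite{Knop}. Proposition \ref{prop:gen} adapts the proof of Beilinson's theorem for Artin-Schelter regular algebras, see \cite{Orlov09,MM}. We prove both in the form in which we use them.

\begin{remark}
The decomposition for a single Reichstein transform is stated in \cite[Theorem 8.9(3)]{SVdB} assuming only \eqref{H2} and that $\Lambda$ is Cohen-Macaulay. In that generality the components need not generate, as we show in \S\ref{sec:counter}. The main results stated above remain true, since under their hypotheses generation follows from Proposition \ref{prop:gen}.
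\end{remark}

\section{Notation and conventions}\label{sec:notation}
Schemes are separated and of finite type over $k$, reductive groups may be disconnected, and modules are right modules. ``Cohen-Macaulay'' means maximal Cohen-Macaulay. This property is unaffected by pushforward along a finite surjective map of equidimensional schemes. We write $\Fscr_x$ for the fiber of a sheaf $\Fscr$ at a closed point $x$, and $\add U$ for the class of summands of finite sums of copies of $U$. In a semi-orthogonal decomposition there are no morphisms from later terms to earlier ones.

A \emph{triple} $(G,X,\Uscr)$ consists of a reductive group, a smooth equidimensional $G$-scheme with a good quotient $Y$, and an equivariant vector bundle. We write $\pi_s:X/G\to Y$ for the map from the quotient stack, so that $\pi_{s*}$ is exact and $\Lambda=\pi_{s*}\uEnd(\Uscr)$. If $W$ and $U$ are representations of $G$, then $(G,W,U\otimes\Oscr_W)$ is called \emph{linear} and is abbreviated to $(G,W,U)$.

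By $D(-)$ we mean the unbounded derived category of complexes with quasi-coherent cohomology. For the stacks considered here, derived pushforward commutes with coproducts and flat base change \cite[Theorem 2.6]{HR}. We will use the following principle repeatedly.
\begin{itemize}
\item[($*$)] Let $A$ be a coherent sheaf of algebras on $Y$. Consider a natural transformation between exact, coproduct preserving functors on $D(A)$, everything being compatible with restriction to open subsets of $Y$. If it is invertible on the object $A$, then it is invertible.
\end{itemize}
This holds because $A$ generates $D(A)$ when $Y$ is affine.

For instance, $\Phi=-\Lotimes_\Lambda\Uscr:D(\Lambda)\to D(X/G)$ has the right adjoint $\Psi=\pi_{s*}\uHom(\Uscr,-)$, and the unit is invertible by ($*$). So $\Phi$ is fully faithful. Its essential image, denoted by $\Cscr$, consists of the objects on which the counit is invertible. Hence $\Cscr$ is a thick subcategory, membership in it is local on $Y$, and $\Psi$ kills no nonzero object of it. For the triple $(G,X^R,\Uscr^R)$ we use the notations $Y^R$, $\Psi^R$, $\Cscr^R$.

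\section{Generalities}
\subsection{Two conditions on triples}
\begin{definition}
A triple satisfies (CM) if it satisfies \eqref{H2} and $\Lambda$ is Cohen-Macaulay. It satisfies (HH) if moreover ($\beta$) holds and every simple $\Lambda$-module has projective dimension $\le\dim Y$.
\end{definition}
A homologically homogeneous ring is Cohen-Macaulay over its center, and its global dimension is the dimension of its center \cite[Theorem 2.3]{StVdB}. So the hypotheses of Theorem \ref{thm:main} imply (HH). Both conditions depend only on the stack $X/G$ and the bundle $\Uscr$, and they do not change if $\Uscr$ is replaced by a sum of copies of itself. Below, (P) stands for either of them.

\begin{lemma}\label{lem:perm}
Let $(G,X,\Uscr)$ be a triple.
\begin{enumerate}
\item Let $g:X'\to X$ be the base change of a smooth map $Y'\to Y$ of relative dimension $e$. If $(G,X,\Uscr)$ satisfies {\rm(P)}, then so does $(G,X',g^*\Uscr)$. The converse holds if $Y'\to Y$ is surjective.
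\item Let $X$ be affine and let $q:X'\to X$ be a $G$-equivariant torsor under a finite group $\Gamma$ whose action commutes with $G$. If $(G,X',q^*\Uscr)$ satisfies {\rm(P)}, then so does $(G,X,q_*q^*\Uscr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use primes for the objects attached to $X'$.

(1) The maps $X'\to Y'$ and $X\to Y$ have the same fibers, so $X'^{ns}=g^{-1}(X^{ns})$. This settles \eqref{H2}. For a closed point $y'\in Y'$ over $y$, the completions satisfy $\widehat{\Lambda}'_{y'}\cong\widehat\Lambda_y[[t_1,\dots,t_e]]$. These two rings have the same simple modules. In passing from $y$ to $y'$, the dimension, the depth and the projective dimensions of the simple modules all increase by $e$. This settles the two conditions on $\Lambda$.

It remains to treat ($\beta$). Suppose that it holds on $X'$ and that $g$ is surjective. If $\Psi\Fscr=0$ then $\Psi'g^*\Fscr=0$ by flat base change. Every point of codimension $\le1$ in $X$ is the image of such a point in $X'$, so $\Fscr$ vanishes there. Conversely, suppose that ($\beta$) holds on $X$. By what was just shown we may take $Y'$ affine, and then $g$ is affine. If $\Psi'\Fscr'=0$ then $\Psi g_*\Fscr'=0$. So $\Fscr'$ vanishes at every point lying over a point of codimension $\le 1$. As $g$ is flat, these include all points of codimension $\le1$ in $X'$.

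(2) The finite map $q$ sends stable points to stable points, which gives \eqref{H2}. The algebra attached to $q_*q^*\Uscr$ is the skew group algebra $\Lambda'\rtimes\Gamma$. It is Cohen-Macaulay because $Y'\to Y$ is finite. Its simple modules have finite length over $\Lambda'$, and $\Ext_{\Lambda'\rtimes\Gamma}=(\Ext_{\Lambda'})^\Gamma$, so the bound on projective dimensions is preserved. Finally ($\beta$) follows from $\uHom(q_*q^*\Uscr,\Fscr)\cong q_*\uHom(q^*\Uscr,q^*\Fscr)$, which holds since $q$ is finite \'etale.
\end{proof}

\subsection{Reduction to the linear case}\label{sec:slice}
Let $x\in X$ have a closed orbit. Then $K=G_x$ is reductive. The \emph{slice} at $x$ is the linear triple
\[
(K,W,U)=(G_x,\ T_xX/T_x(Gx),\ \Uscr_x).
\]
Luna's theorem \cite{Luna} gives a smooth affine $K$-stable subscheme $S\ni x$ of $X$ and a $K$-map $S\to W$, $x\mapsto0$, such that $G\times^KS\to X$ and $S\to W$ are the base changes of \'etale maps
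\[
Y\longleftarrow S\quot K\longrightarrow W\quot K.
\]
Lift $U$ equivariantly to sections of $\Uscr|_S$. The resulting map $U\otimes\Oscr_S\to\Uscr|_S$ is invertible at $x$, so it becomes invertible after we invert a suitable invariant function not vanishing at $x$. Thus, \'etale locally on the quotients, $(X/G,\Uscr)$ is the same as $(W/K,U\otimes \Oscr_W)$.

\begin{lemma}\label{lem:slice}
If a triple satisfies {\rm(P)}, then so do its slices.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:perm}(1), (P) holds over a neighborhood of the image of $0$ in $W\quot K$. The translates of this neighborhood under scaling cover $W\quot K$.
\end{proof}

Given a linear triple $(K,W,U)$, let $K_e$ be the identity component of $K$ and put
\begin{equation}\label{eq:split}
W=W_0\oplus W_1,\qquad W_0=W^{K_e},\qquad H=\ker(K\to \operatorname{GL}(W_0)),
\end{equation}
where $W_1$ is the $K$-stable complement of $W_0$. Note that $K/H$ is finite.

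\begin{lemma}\label{lem:general}
If $(K,W,U)$ satisfies {\rm(P)}, then so do $(H,W,U)$ and $(H,W_1,U)$.
\end{lemma}
\begin{proof}
A general point of $W_0$ has a finite orbit and stabilizer $H$, so the slice there is $(H,W,U)$. This triple is in turn the base change of $(H,W_1,U)$ along the projection $W_0\times W_1\quot H\to W_1\quot H$. Now apply Lemmas \ref{lem:slice} and \ref{lem:perm}(1).
\end{proof}

\subsection{Duality for modules of covariants}
Let $W$ be a representation of a reductive group $G$. For a representation $V$ put $M(V)=(V\otimes k[W])^G$. This is a graded module over $R=k[W]^G$. Let $\mm=R_{>0}$, $d=\dim R$ and $c=\dim W$.

\begin{lemma}\label{lem:dual}
Assume that $W$ satisfies \eqref{H2}, and put $\chi=\det W^*\otimes\det\mathfrak g$.
\begin{enumerate}
\item $H^d_\mm(M(V))$ vanishes in degrees $>-c$. In degree $-c$ it is dual to $\Hom_G(V,\chi)$.
\item If $M(V)$ is Cohen-Macaulay, then so is $M(V^*\otimes\chi)$.
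\end{enumerate}
\end{lemma}
\begin{proof}
The ring $R$ is normal and Cohen-Macaulay \cite{HoR}. Its graded canonical module $\omega_R$ consists of the $d$-forms on the smooth locus of $Y=\Spec R$. The functor $\Hom_R(-,\omega_R)$ is the graded dual of $H^d_\mm$, and it preserves Cohen-Macaulay modules \cite[Theorems 3.6.19, 3.3.10]{BH}. So it suffices to prove
\begin{equation}\label{eq:dual}
\Hom_R(M(V),\omega_R)\cong M(V^*\otimes\chi)(-c).
\end{equation}

On $W^s$ the map $\Omega_W\to\mathfrak g^*\otimes\Oscr_W$ is surjective, and its kernel has rank $d$. Let $\Lscr\subset\Omega^d_{W^s}$ be the determinant of this kernel. Then $\Lscr\cong\chi\otimes\Oscr_{W^s}$, with a generator of degree $c$ for scaling. Rational $d$-forms on $Y$ pull back to invariant rational sections of $\Lscr$. We claim that over $Y^s=\pi(W^s)$ this identifies $\omega_Y$ with $\pi_{s*}\Lscr$, and that multiplication then induces an isomorphism
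\begin{equation}\label{eq:pair}
\pi_{s*}(V^*\otimes\Lscr)\cong\uHom_Y(\pi_{s*}(V\otimes\Oscr),\omega_Y).
\end{equation}
The claim is \'etale local on $Y^s$. By Luna's theorem we may therefore replace $W^s/G$ by $S/\Gamma$, with $S$ smooth and $\Gamma$ finite, and then $\Lscr$ becomes $\omega_S$. For the finite map $p:S\to S\quot\Gamma$, the trace of forms gives the usual duality $p_*\omega_S\cong\uHom(p_*\Oscr_S,\omega_{S\quot\Gamma})$. Tensor with $V^*$ and take invariants. Since the trace of $p^*\eta$ is $(\deg p)\eta$, the case $V=k$ gives the first part of the claim, and the general case gives \eqref{eq:pair}.

The set $Y-Y^s$ contains no divisor. Indeed, a divisor is generically cut out by one equation, so its preimage would have a component of codimension one inside $W^{ns}$. As $\omega_R$ is reflexive and $W^{ns}$ has codimension $\ge2$, taking sections of \eqref{eq:pair} over $Y^s$ gives \eqref{eq:dual}. All the maps involved commute with scaling.
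\end{proof}

\section{The Kirwan resolution}
\subsection{The Reichstein transform}\label{sec:R}
Let $X$ be a smooth $G$-variety with a good quotient which satisfies \eqref{H2} and has an infinite stabilizer. Let $Z$, $X^R$ and $E$ be as in the introduction. We use the following facts about Kirwan's construction \cite[Theorem 2.11, Proposition 3.4]{ER}. The center $Z$ is closed and smooth. If $\mathcal I$ is its ideal sheaf, then $X^R$ has the good quotient $Y^R=\Proj\bigoplus_{n\ge0}\pi_{s*}\mathcal I^n$. The maximal stabilizer dimension on $X^R$ is smaller than on $X$.

In particular some $\Oscr(N)$ with $N>0$ descends to a line bundle $\Mscr$ on $Y^R$, and any such $\Mscr$ is ample relative to $Y$.

\subsection{The linear case}\label{sec:linear}
Over $Y-\pi(Z)$ the map $\xi$ is an isomorphism and $\Oscr(1)$ is trivial. Now let $x\in Z$. Its orbit has minimal dimension and is therefore closed. Blowups, strict transforms and good quotients commute with \'etale base change on $Y$. So \'etale locally near $\pi(x)$ we may replace $(G,X,\Uscr)$ by the slice $(K,W,U)$.

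In the notation \eqref{eq:split}, $Z$ then becomes $W_0$ and $\pi^{-1}\pi(Z)$ becomes $W_0\times\Nscr$. Here $\Nscr$ is the nullcone of $W_1$, which is the same for $K$ and for $H$. Hence
\begin{equation}\label{eq:model}
W^R=\underline{\Spec}_E\bigoplus_{n\ge0}\Oscr_E(n),\qquad E=W_0\times\PP^{ss},\qquad \PP^{ss}=(W_1-\Nscr)/G_m.
\end{equation}
The codimension of $Z$ at $x$ is $c=\dim W_1$, and $c\ge 2$ by \eqref{H2}. On each of the spaces in \eqref{eq:model} we write $V(n)$ for $V\otimes\Oscr(n)$.

\begin{proposition}\label{prop:inherit}
If $(G,X,\Uscr)$ satisfies {\rm(CM)} or {\rm(HH)}, then $(G,X^R,\Uscr^R)$ satisfies the same condition.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:perm}(1) and \ref{lem:slice} we may work with \eqref{eq:model}. Let $f\in k[W_1]^K$ be homogeneous of a degree $m>0$ divisible by $N$. View $f$ as a section of $\Oscr(m)$ and let $W^R_f$ be its nonvanishing locus. As $f$ varies, these affine open sets are the preimages of an open cover of $W^R\quot K$.

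Let $F=\{(w_0,w_1)\in W\mid f(w_1)=1\}$. It is smooth by Euler's formula. Let $K$ act trivially on $\mathbb A^1$ and consider the two maps
\begin{align*}
a&:F\times G_m\to W,&(w_0,w_1,t)&\mapsto(w_0,tw_1),\\
q&:F\times\mathbb A^1\to W^R_f,&(w_0,w_1,t)&\mapsto(w_0,[w_1],tw_1).
\end{align*}
The map $a$ identifies $F\times G_m$ with $\{(w,t)\in W\times G_m\mid t^m=f(w)\}$. So $a$ is the base change of an \'etale map to $W\quot K$. By Lemma \ref{lem:perm}(1), applied each time to the bundle $U\otimes\Oscr$, our condition passes from $W$ to $F\times G_m$, then to $F$, and then to $F\times\mathbb A^1$.

The map $q$ is a torsor under $\mu_m$, acting by $(w_0,\zeta w_1,\zeta^{-1}t)$, and $q_*\Oscr=\bigoplus_{l=0}^{m-1}\Oscr(l)$. By Lemma \ref{lem:perm}(2) the condition holds on $W^R_f$ for the bundle $\bigoplus_{l=0}^{m-1}U(l)$. The corresponding bundle $\bigoplus_{l=0}^{m-1}(\xi^*\Uscr)(l)$ on $X^R$ is, locally on $Y^R$, a sum of $m/N$ copies of $\Uscr^R$.
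\end{proof}

\section{The embedding in the Kirwan resolution}\label{sec:embedding}
We stay in the setting of \S\ref{sec:R} and use the notations $Z_i$, $G_i$, $c_i$, $\Lambda_{Z_i}$ ($1\le i\le t$) of the introduction without the index $j$. The schemes $Z_i\quot G_i=\pi(Z_i)$ are closed in $Y$ and pairwise disjoint, and we regard $\Lambda_{Z_i}$ as a sheaf on $Y$. Put $\Vscr=\xi^*\Uscr$. Let $\Vscr_i$ be its restriction to $E_i=\xi^{-1}(GZ_i)$, regarded as a sheaf on $X^R$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\to\Vscr(1)\to\Vscr\to\bigoplus_i\Vscr_i\to0.
\end{equation}
Let $\rho:X^R/G\to Y$ be the natural map. For $\Fscr,\Gscr\in D(X^R/G)$ with $\Fscr$ perfect we put
\[
[\Fscr,\Gscr]=R\rho_*R\uHom(\Fscr,\Gscr)\in D(Y).
\]
This commutes with \'etale base change on $Y$.

\begin{lemma}\label{lem:vanish}
Assume {\rm(CM)}. The natural maps $\Lambda\to[\Vscr,\Vscr]$ and $\Lambda_{Z_i}\to[\Vscr,\Vscr_i]$ are isomorphisms, and $[\Vscr,\Vscr_i(n)]=0$ for $-c_i<n<0$.
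\end{lemma}
\begin{proof}
We may work with \eqref{eq:model}. By Lemma \ref{lem:general} the triple $(H,W_1,U)$ satisfies (CM). Put $R=k[W_1]^H$ and $B=(\End(U)\otimes k[W_1])^H$. As $B$ is Cohen-Macaulay, Lemma \ref{lem:dual}(1) shows that the whole complex $R\Gamma_\mm(B)$ vanishes in internal degrees $>-c$. In these degrees the restriction map
\[
B\to R\Gamma(\Spec R-\{\mm\},B)=\bigoplus_{n\in\ZZ}R\Gamma(\PP^{ss},\End(U)(n))^H
\]
is therefore an isomorphism. (The equality holds because $W_1-\Nscr$ is the preimage of $\Spec R-\{\mm\}$.) Tensoring with $k[W_0]$ and taking $K/H$-invariants, we get
\[
\Lambda_n\cong R\Gamma(E,\End(U)(n))^K\qquad\text{for }n>-c,
\]
where $\Lambda$ is graded by the degree in $W_1$. Since $\Lambda_0=\Lambda_{Z_i}$ and $\Lambda_n=0$ for $n<0$, this proves the statements about $\Vscr_i$. Summing over $n\ge0$ and using \eqref{eq:model} gives $\Lambda\cong[\Vscr,\Vscr]$.
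\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The functor $L\xi^*\Phi$ has the right adjoint $[\Vscr,-]$. The unit is invertible by Lemma \ref{lem:vanish} and ($*$). Since $\Vscr$ is a summand of $\Uscr^R$, the image of $L\xi^*\Phi$ lies in $\Cscr^R$, by ($*$) applied to the counit defining $\Cscr^R$. Thus $L\xi^*$ restricts to a fully faithful functor $\Cscr\to\Cscr^R$. By Proposition \ref{prop:inherit} we may repeat this at each step of the Kirwan resolution.
\end{proof}

\section{Homologically homogeneous endomorphism rings}
In this section $(K,W,U)$ is a linear triple satisfying (HH). We use the notation \eqref{eq:split}.

\subsection{Representations which occur in $U$}
\begin{lemma}\label{lem:max}
If $V$ is a $K$-representation such that $M(U^*\otimes V)$ is Cohen-Macaulay, then $V\in\add U$.
\end{lemma}
\begin{proof}
Consider the $\Lambda$-module $P=M(U^*\otimes V)=\Psi(V\otimes\Oscr_W)$. We first check that it is projective. Localize at a closed point in its support and choose a system of parameters $x_1,\dots,x_d$ of $W\quot K$ there. It is a regular sequence on $P$, so $\pd P/(x_1,\dots,x_d)P=\pd P+d$. The module on the left has finite length, so its projective dimension is at most $d$. Hence $\pd P=0$.

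It follows that the evaluation map $P\otimes_\Lambda(U\otimes\Oscr_W)\to V\otimes\Oscr_W$ has its source in $\add(U\otimes\Oscr_W)$ and becomes invertible under the exact functor $\Psi$. By ($\beta$) its kernel and cokernel vanish in codimension $\le1$. As a map of vector bundles on a smooth variety, it is then an isomorphism. Taking fibers at $0$ gives $V\in\add U$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $\chi$ be the character attached to $(K,W)$ in Lemma \ref{lem:dual}.
\begin{enumerate}
\item $\add(U\otimes\chi)=\add U$.
\item $\add(U\otimes k[K/H])=\add U$.
\item If $K$ is finite, then every representation of $K$ is in $\add U$.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Lemma \ref{lem:max} three times.

(1) $M(\End(U)\otimes\chi)$ is Cohen-Macaulay by Lemma \ref{lem:dual}(2), so $U\otimes\chi\in\add U$. Moreover $U$ and $U\otimes \chi$ have the same number of distinct irreducible summands.

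(2) $M(\End(U)\otimes k[K/H])=(\End(U)\otimes k[W])^H$ is Cohen-Macaulay by Lemma \ref{lem:general}. Moreover $U$ is a summand of $U\otimes k[K/H]$.

(3) For finite $K$, each $M(V)$ is a summand of the Cohen-Macaulay $k[W]^K$-module $V\otimes k[W]$.
\end{proof}

\subsection{Generation}
\begin{proposition}\label{prop:gen}
Assume $\dim K>0$ and let $c=\dim W_1$. The thick subcategory of $D(W^R/K)$ generated by $U(0),\dots,U(c-1)$ contains $U(n)$ for all $n\in\ZZ$.
\end{proposition}
\begin{proof}
It suffices to prove the same statement on $\PP^{ss}/H$. Indeed, pullback to $W^R/H$ followed by pushforward to $W^R/K$ sends $U(n)$ to $(U\otimes k[K/H])(n)$, and Corollary \ref{cor:max}(2) applies.

So we work with the triple $(H,W_1,U)$, which satisfies (HH) by Lemma \ref{lem:general}. The symbols $M(-)$, $R$, $\mm$, $d$, $\chi$ now refer to this triple. The graded algebra $B=M(\End(U))$ has the semisimple degree zero part $B_0=\End_H(U)$. Its indecomposable graded projective modules are the shifts of $P_V=M(U^*\otimes V)$, for $V$ an irreducible summand of $U$. They are Cohen-Macaulay. By Lemma \ref{lem:dual}(1) and Corollary \ref{cor:max}(1),
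\begin{equation}\label{eq:top}
H^d_\mm(P_V)_{>-c}=0,\qquad H^d_\mm(P_V)_{-c}\cong\Hom_H(V,U\otimes\chi)^*\ne0.
\end{equation}

Let $P_\bullet$ be the minimal graded projective resolution of $B_0=B/B_{>0}$. By (HH) it has length at most $d$. We have $P_0=B$, and the other terms are sums of modules $P_V(-l)$ with $l\ge1$. By minimality, the differential has no nonzero component between summands with the same $l$.

We claim that the largest shift $l$ occurring in $P_\bullet$ is $c$. Call it $b$. Since the terms of $P_\bullet$ are Cohen-Macaulay, the complex $H^d_\mm(P_\bullet)$ computes $R\Gamma_\mm(B_0)[d]=B_0[d]$. So it is exact in every nonzero internal degree. By \eqref{eq:top}, the summands contributing to internal degree $b-c$ are exactly those with $l=b$. In this degree the complex is therefore nonzero and has zero differential. Hence $b=c$.

After inverting any homogeneous element of $\mm$, the complex $P_\bullet$ is a bounded exact complex of projectives, so it is contractible. Therefore $P_\bullet\otimes_B(U\otimes k[W_1])$ is exact outside $\Nscr$. It defines an exact sequence
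\begin{equation}\label{eq:beilinson}
0\to\Pscr_d\to\dots\to\Pscr_1\to U(0)\to0
\end{equation}
on $\PP^{ss}/H$ in which each $\Pscr_i$ belongs to $\add(U(-1)\oplus\dots\oplus U(-c))$. Twisting it by $c,c+1,\dots$ shows that our subcategory contains $U(n)$ for all $n\ge0$.

Finally, choose invariants $f_1,\dots,f_e$ of a common degree $m>0$ which cut out $\Nscr$. Their Koszul complex
\[
0\to U(n)\to U(n+m)^{\oplus e}\to\dots\to U(n+em)\to0
\]
is exact on $\PP^{ss}$. Descending induction on $n$ now gives the negative twists.
\end{proof}

\section{Semi-orthogonal decomposition}
\subsection{One Reichstein transform}
We return to the notation of \S\ref{sec:embedding}. Let $\Phi_{i,m}$ be the composition
\[
D(\Lambda_{Z_i})\to D(Z_i/G_i)=D(GZ_i/G)\to D(E_i/G)\to D(X^R/G)
\]
of $-\Lotimes_{\Lambda_{Z_i}}\Uscr|_{Z_i}$, pullback and pushforward, followed by the twist by $\Oscr(m)$. It sends $\Lambda_{Z_i}$ to $\Vscr_i(m)$. Each of its factors has a right adjoint which preserves coproducts and is local on $Y$. For the pushforward from the Cartier divisor $E_i$ this adjoint is derived restriction followed by $(-1)[-1]$. The resulting right adjoint of $\Phi_{i,m}$ has the underlying complex $[\Vscr_i(m),-]$.

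\begin{proposition}\label{prop:step}
Assume {\rm(HH)}. The functors $\Phi_{i,m}$ are fully faithful, and their images $\Cscr_{i,m}$ give a semi-orthogonal decomposition
\[
\Cscr^R=\langle L\xi^*\Cscr,\ \Cscr_{1,0},\dots,\Cscr_{1,c_1-2},\ \dots,\ \Cscr_{t,0},\dots,\Cscr_{t,c_t-2}\rangle.
\]
Terms with different $i$ are mutually orthogonal.
\end{proposition}
\begin{proof}
Locally on $Y^R$, every $\Vscr(n)$ is a summand of $\Uscr^R$. So $\Vscr(n)\in\Cscr^R$, and then $\Vscr_i(m)\in\Cscr^R$ by \eqref{eq:ses}. By ($*$) all the listed categories lie in $\Cscr^R$. Those with different $i$ have disjoint supports and are thus orthogonal.

\emph{Full faithfulness and semi-orthogonality.} By ($*$) it suffices to test these on the objects $\Vscr$ and $\Vscr_i(m)$. We may work near $\pi(Z_i)$, where $E=E_i$. Then \eqref{eq:ses} gives a distinguished triangle
\[
[\Vscr_i(m),\Vscr_i(m')]\to[\Vscr,\Vscr_i(m'-m)]\to[\Vscr,\Vscr_i(m'-m-1)]\to
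\]
to which we apply Lemma \ref{lem:vanish}. If $m=m'$, the third term vanishes because $c_i\ge2$, and it follows that the unit $\Lambda_{Z_i}\to[\Vscr_i(m),\Vscr_i(m)]$ is invertible. If $0\le m'<m\le c_i-2$, the last two terms vanish, and so does the first.

Likewise $[\Vscr_i(m),\Vscr][1]$ is the cone of the map $[\Vscr,\Vscr(-m)]\to[\Vscr,\Vscr(-m-1)]$ given by the equation of $E$. This cone is $[\Vscr,\Vscr_i(-m-1)]$, which vanishes for $0\le m\le c_i-2$.

\emph{Generation.} The listed categories form a semi-orthogonal sequence and their inclusions have right adjoints. So it remains to show that an object $\Fscr\in\Cscr^R$ killed by all these adjoints is zero. For such $\Fscr$ we have $[\Vscr,\Fscr]=0$, and $[\Vscr_i(m),\Fscr]=0$ for $0\le m\le c_i-2$.

Near $\pi(Z_i)$, \eqref{eq:ses} gives $[\Vscr(n),\Fscr]=0$ for $0\le n\le c_i-1$. Proposition \ref{prop:gen}, pulled back to the \'etale neighborhoods of \S\ref{sec:slice}, extends this to all $n\in\ZZ$. Over $Y-\pi(Z)$ the same holds since $\Vscr(n)\cong\Vscr$ there. So for every $n$ the complex $\Psi^R\Fscr\otimes\Mscr^n$ on $Y^R$ has derived pushforward $[\Uscr^R(-nN),\Fscr]=0$ on $Y$. Since $\Mscr$ is relatively ample, this forces $\Psi^R\Fscr=0$. Hence $\Fscr=0$.
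\end{proof}

\subsection{The Kirwan resolution}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:inherit} all triples $(G,X_j,\Uscr_j)$ satisfy (HH). Applying Proposition \ref{prop:step} at each step, we obtain the required decomposition for the category $\Cscr$ attached to $(G,\fks,\Uscr_r)$. We must show that this category is all of $D(\fks/G)$.

The stabilizers on $\fks$ are finite. By Lemma \ref{lem:slice} and Corollary \ref{cor:max}(3), Lemma \ref{lem:morita} below applies to $(G,\fks,\Uscr_r)$ with $H=1$. Together with the Morita equivalence $D(\fks/G)\cong D(\uEnd(\Uscr_r))$, it shows that $\Psi$ is an equivalence. Hence so is $\Phi$.
\end{proof}

\begin{lemma}\label{lem:morita}
Let $(G,Z,\Uscr)$ be a triple. Let $H\subset G$ be a closed normal subgroup which acts trivially on $Z$ and has finite index in every stabilizer. Assume that
\[
\Uscr_z\otimes k[G_z/H]\in\add\Uscr_z
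\]
as $G_z$-representations, for all $z\in Z$. Regard $\Ascr=\uEnd_Z(\Uscr)^H$ as a sheaf of algebras on $Z/(G/H)$. Then taking invariants gives equivalences $\Qch(\Ascr)\cong\Qch(\Lambda)$ and $D(\Ascr)\cong D(\Lambda)$.
\end{lemma}
\begin{proof}
Taking invariants is exact. It has the left adjoint $-\otimes_\Lambda\Ascr$ (derived in the second case), and the unit is invertible because it is so on $\Lambda$. It is therefore enough to show that a nonzero equivariant quasi-coherent $\Ascr$-module $\Fscr$ has nonzero invariants. We may assume that $Z$ is affine and, passing to a submodule, that $\Fscr$ is coherent.

Choose $z$ with $\Fscr_z\ne0$ and put $K=G_z$, $U=\Uscr_z$. All orbits have the same dimension, so they are closed. Hence $\Gamma(Z,\Fscr)^G\to\Fscr_z^K$ is surjective. Consider the $K$-representation $L=\Fscr_z\otimes_{\End_H(U)}U$. As $\End_H(U)$ is semisimple, we have a $K$-equivariant isomorphism $\Fscr_z\cong\Hom_H(U,L)$. By Frobenius reciprocity $\Hom_K(U\otimes k[K/H],L)\ne0$. The hypothesis now gives $\Fscr_z^K=\Hom_K(U,L)\ne0$.
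\end{proof}

\section{Endomorphism sheaves on the centers}
In this section we prove Theorem \ref{thm:geom}. We write $(G,Z,\Uscr)$ for the triple $(G_{ji},Z_{ji},\Uscr_j|_{Z_{ji}})$. For $z\in Z$ let $H_z$ be the kernel of the action of $G_z$ on $T_zZ/T_z(Gz)$. If $(K,W,U)$ is the slice of $X_j$ at $z$, then the slice of $Z$ is $(K,W_0,U)$, and $H_z$ is the group called $H$ in \eqref{eq:split}. So $H_z$ is normal of finite index in $G_z$. By Proposition \ref{prop:inherit}, Lemma \ref{lem:slice} and Corollary \ref{cor:max}(2),
\begin{equation}\label{eq:sat}
\Uscr_z\otimes k[G_z/H_z]\in\add\Uscr_z.
\end{equation}

\begin{lemma}\label{lem:structure}
All $H_z$ are conjugate to the stabilizer $H$ of a general point. We have $\ZH=\{z\in Z\mid H_z=H\}$, this scheme is smooth, and $Z\cong G\times^{N(H)}\ZH$.
\end{lemma}
\begin{proof}
Take a Luna chart $G\times^KS\to Z$ at $z$. The \'etale map $S\to W_0$ preserves stabilizers, and the finite group $K/H_z$ acts faithfully on $W_0$. Hence $H_{gs}=gH_zg^{-1}$ for all $g\in G$ and $s\in S$, and the condition $G_s=H_s$ defines a dense open subset of $S$. Since $Z$ is connected, the first assertion follows.

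We thus get an equivariant map $Z\to G/N(H)$, $z\mapsto H_z$. The charts centered at points with $H_z=H$ cover $Z$, and on such a chart the map is the projection $G\times^KS\to G/K\to G/N(H)$. So it is a morphism by \'etale descent. If $Z'$ is its fiber over the base point, then $Z\cong G\times^{N(H)}Z'$. In the chart $Z'$ is $N(H)\times^KS$, so it is smooth.

Let $Z^\circ$ be the set of points with stabilizer $H$. An algebraic subgroup cannot properly contain a conjugate of itself. So $Z^\circ$ is the intersection of $Z^H$ with the open set $\{z\mid G_z=H_z\}$, and it lies in $Z'$. The charts show that it is dense in $Z'$. Since $H$ is reductive, $Z^H$ is smooth. The closure $Z'$ of its open subset $Z^\circ$ is therefore the union of the components meeting $Z^\circ$, which is $\ZH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
The normalizer of a reductive subgroup in a reductive group is reductive \cite[Lemma 1.1]{LR}. By Lemma \ref{lem:structure} we have $Z/G=\ZH/N(H)$. By \eqref{eq:sat}, Lemma \ref{lem:morita} applies to the triple $(N(H),\ZH,\Uscr|_{\ZH})$ and the subgroup $H$. So we may replace $\Lambda_{Z_{ji}}$ by the sheaf of algebras $\Ascr=\uEnd(\Uscr|_{\ZH})^H$ on the smooth Deligne-Mumford stack $\Zscr=\ZH/(N(H)/H)$.

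As $H$ acts trivially on $\ZH$, there is a finite isotypic decomposition $\Uscr|_{\ZH}=\bigoplus_VV\otimes\Uscr_V$ with vector bundles $\Uscr_V$. Hence
\[
\Ascr=\prod_V\Ascr_V,\qquad \Ascr_V\cong\uEnd(\Uscr_V)
\]
on $\ZH$. In particular $\Ascr_V$ is Azumaya where it is nonzero. The group $N(H)/H$ permutes the factors, and the stabilizer of $\Ascr_V$ is $N_V(H)/H$, which therefore has finite index. So $\Zscr_V\to\Zscr$ is finite \'etale, and the pushforward of $\Ascr_V$ along it is the product of the factors in the orbit of $V$. Pushforward along an affine map identifies the modules over a sheaf of algebras with the modules over its pushforward, both for $\Qch$ and for $D$. This gives the two equivalences.

If $G$ is abelian, then $\ZH=Z$, $N_V(H)=G$, and $V$ extends to a character of $G$. This makes $\Uscr_V=(V^*\otimes\Uscr)^H$ a vector bundle of positive rank on $Z/(G/H)$. Its endomorphism algebra $\Ascr_V$ is then Morita equivalent to the structure sheaf.
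\end{proof}

\section{Example}
Let $G=G_m$ act on $X=k^4$ with weights $1,1,-1,-1$, so that $Y$ is the conifold. Then \eqref{H2} holds, $Z=\{0\}$, $c=4$ and $\fks=X^R$. The stabilizers on $X^R$ are trivial outside $E$. On $E$ they are equal to $\mu_2$, which acts on $\Oscr(1)$ by the sign. We have $E\quot G=\PP^1\times\PP^1$, and $\Oscr_E(2)$ descends to $\Oscr(1,1)$. We take $N=2$.

\subsection{The NCCR}
Let $\lambda$ be the character of weight one. The representation $U=k\oplus\lambda$ gives an NCCR \cite[Theorem 8.9]{VdB04}. The part of \eqref{eq:beilinson} which belongs to the summand $k$ is
\[
0\to\Oscr(-4)\to\lambda(-3)^{\oplus2}\to\lambda(-1)^{\oplus2}\to\Oscr\to0,
\]
the splice of the Koszul complexes on the two pairs of coordinates. Since $\Lambda_Z=k\times k$, Theorem \ref{thm:main} decomposes $D(\fks/G)$ into $D(\Lambda)$ and six copies of $D(k)$, as in \cite[\S10]{SVdB}.

\subsection{A counterexample}\label{sec:counter}
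We show that (HH) cannot be weakened to (CM) in Proposition \ref{prop:step}. Take $\Uscr=\Oscr_X$, so that $\Lambda=\Oscr_Y$ is Cohen-Macaulay. Then $\Uscr^R=\Oscr\oplus\Oscr(1)$, and $\Cscr^R=D(X^R/G)$ by Lemma \ref{lem:morita} with $H=1$.

Let $\Fscr$ be the pullback of $\Oscr(-1,0)$ from $\PP^1\times\PP^1$ to $E$, regarded as a sheaf on $X^R$. For odd $n$ we have $[\Oscr(n),\Fscr]=0$, because $\mu_2$ acts on $\Fscr(-n)$ by the sign. For $n=0$ and $n=2$ we get the cohomology of $\Oscr(-1,0)$ and of $\Oscr(-2,-1)$, which also vanishes. By \eqref{eq:ses}, the nonzero object $\Fscr$ is right orthogonal to $L\xi^*\Cscr$, $\Cscr_{1,0}$, $\Cscr_{1,1}$ and $\Cscr_{1,2}$. So these categories do not generate $\Cscr^R$.

The usual proof of generation for a blowup breaks down here because the equivariant Koszul complex on $\PP(W_1)$ has the terms $(\wedge^lW_1^*\otimes U)(-l)$. In general these involve representations which are not in $\add U$.

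\end{document}
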